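\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\WS}{\textnormal{WallSweep}}

\title{Exploring Simple Grid Polygons Online\\ within a Factor of $6/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robot that senses only the four cells next to it has to visit all cells of
an unknown grid polygon without holes and come back to its start. We give a
deterministic strategy that is $\frac65$-competitive, without an additive
constant. The best factor known before was $\frac54$, and the best lower
bound is $\frac{13}{11}$. In a polygon with $C$ cells and no cut cell the
strategy makes
$$S\le \left\lfloor \tfrac65\,C\right\rfloor$$
steps. This bound is tight even for a robot that is given a map.
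\end{abstract}

\section{Introduction}

A robot that cleans a floor must pass over every part of it, and often it has
no floor plan. Icking, Kamphans, Klein and Langetepe~\cite{ikkl} model the
floor as a set of square cells. The robot starts next to a wall, learns in
each cell which of the four adjacent cells are free, and remembers what it
has seen. It has to enter all free cells and return, in as few steps as
possible.

With a map, this is the traveling salesperson problem in a grid graph, which
is NP-hard if holes are allowed~\cite{ips}. Without holes, Hamiltonicity can
be decided in polynomial time~\cite{ul}, and Arkin, Fekete and
Mitchell~\cite{afm} gave a $\frac65$-approximation. Their tour has at most
$(6C-4)/5$ steps if there are $C$ cells and no cut cell.

Without a map, the optimal competitive factor for polygons with holes
is~$2$~\cite{ikkl}; see also Gabriely and Rimon~\cite{gr}. For simple
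polygons with perimeter $E$, Icking et al.\ proved that their strategy
SmartDFS makes at most $C+\frac12E-3$ steps and is $\frac43$-competitive,
and they gave a lower bound of $\frac76$. Kolenderska, Kosowski,
Ma{\l}afiejski and \.Zyli\'nski~\cite{kkmz} improved these factors to
$\frac54$ and $\frac{20}{17}$. Wei et al.~\cite{wei} claimed a
$\frac76$-competitive strategy. Brock, Br\"uckmann, Langetepe and
Wude~\cite{bblw} refuted this claim and raised the lower bound to
$\frac{13}{11}$, leaving $\frac54$ as the best upper bound.

We lower the upper bound to $\frac65$, so the factor of Arkin et al.\ can be
achieved online. The gap to the lower bound shrinks from $\frac3{44}$ to
$\frac1{55}$; we do not close it. We do determine the optimal constant when
the tour is measured against the area of a polygon without cut cells.

Our strategy follows the wall once, by the left-hand rule as
in~\cite{ikkl}, and covers the remaining cells by detours. Splicing detours
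and double rows of cells into a boundary tour is the approach of~\cite{afm},
and leaving the wall to collect a nearly surrounded cell also appears
in~\cite{wei}. Our contribution is a set of rules that decides online when
to make a detour, together with its amortized analysis.

Section~\ref{s:def} fixes the notation, and Section~\ref{s:low} contains two
lower bounds. The strategy is presented and analyzed in
Section~\ref{s:main}.

\section{Definitions}\label{s:def}

\begin{definition}
A \emph{cell} is a unit tile centered at a point of $\mathbb Z^2$. Two cells
are \emph{neighbors} if they share a side, and they \emph{touch} if they
share a side or a corner. We regard a set $X$ of cells as a graph whose edges
join neighbors, and write $m(X)$ for its number of edges. A \emph{square} of
$X$ is a $2\times2$ block of cells of $X$. A \emph{bridge} is an edge that
lies in no square, and a \emph{leaf} is a cell of degree one.

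A \emph{grid polygon} $P$ is a finite connected set of $C\ge2$ cells, called
\emph{free}. All other cells are \emph{blocked}. $P$ is \emph{simple} if any
two blocked cells are joined by a sequence of touching blocked cells. A
\emph{tour} is a closed walk through all cells of $P$. It begins in a given
cell $s$ that has a blocked neighbor.
\end{definition}

From now on $P$ is simple, so its bounded faces are exactly its squares.

\begin{definition}
A free cell is \emph{inner} if it touches no blocked cell, and $I$ is the set
of inner cells. The \emph{wall walk} $W$ is the clockwise walk from $s$ to
$s$ along the outer face of $P$. We denote its length by $B$ and put
$N:=B+|I|$.
\end{definition}

The wall walk visits exactly the free cells that are not inner. The robot can
follow it online by keeping its left hand on the wall.

\section{Lower Bounds}\label{s:low}

\begin{lemma}\label{l:opt}
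Every tour has at least $N$ steps. If $P$ has no cut cell, then $N=C$.
\end{lemma}
\begin{proof}
If $W$ enters a cell $j$ times, the outer face has $j$ corners at this cell,
and removing the cell leaves at least $j$ components. So every tour enters it
at least $j$ times. Every inner cell is entered at least once. Without cut
cells, $j$ is always $1$.
\end{proof}

\begin{lemma}\label{l:tight}
For every $j\ge1$ there is a simple polygon with $C=5j+4$ cells and no cut
cell in which every tour has at least $\lfloor\frac65C\rfloor$ steps.
\end{lemma}
\begin{proof}
Take the union of the $3\times3$ blocks centered at $(1,1),\dots,(j,j)$. It
has $3j+2$ cells with even coordinate sum. A tour alternates between even and
odd cells, so it has at least $6j+4$ steps.
\end{proof}

\section{Exploring Simple Polygons}\label{s:main}

\subsection{An Exploration Strategy}

Our strategy, \WS, maintains a \emph{route}, which initially is $W$. The
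robot \emph{marks} each cell of the route when it arrives there. Before each
step it applies the first of five rules that fits, and repeats this until
none fits. A rule inserts a detour. Cells passed during a detour are marked
only if the rule says so.

The rules refer to the cells named in Figure~\ref{f:frame}. This frame may be
translated and rotated, but not reflected.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|c|c|}
\multicolumn{1}{r}{}&\multicolumn{1}{c}{$-1$}&\multicolumn{1}{c}{$\ 0\ $}&
\multicolumn{1}{c}{$\ 1\ $}\\ \cline{2-4}
$1$  &     & $a$ &     \\ \cline{2-4}
$0$  & $l$ & $b$ & $g$ \\ \cline{2-4}
$-1$ & $p$ & $x$ & $r$ \\ \cline{2-4}
$-2$ & $q$ & $y$ & $t$ \\ \cline{2-4}
$-3$ & $e$ & $z$ &     \\ \cline{2-4}
\end{tabular}
\caption{The frame, with $b=(0,0)$. The common corner of $b,g,x,r$ is
called~$\sigma$.}\label{f:frame}
\end{figure}

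Let $X$ be a finite connected set of unmarked cells that contains $b$, but
neither $x$ nor the next cell of the route. We call $X$ \emph{ready} if all
cells outside $X$ that touch $X$ are known to be free, and all neighbors of
$X$ except possibly $x$ are marked. Since $P$ is simple, a ready set consists
of inner cells.

Rules 1--4 require a ready set $X$. Rules 2--4 also require that $x$ is
unmarked and that $b$ is its only neighbor in $X$. To \emph{sweep} $X$ means
to walk to $x$ on a shortest walk through all cells of $X$, using cells known
to be free, and to mark $X$ and $x$.

\begin{description}
\item[Rule 1.] If the robot is in $x$, it sweeps $X$.
\item[Rule 2.] If the next step is $r\to t$ and $g\in X$, the robot sweeps
$X$. The route continues with $x\to y\to t$ if $y$ is free, and with
$x\to r\to t$ otherwise.
\item[Rule 3.] If the next step is $r\to x$ and $g\in X$, the robot sweeps
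$X$ instead of making this step.
\item[Rule 4.] If the next step is $g\to r$ and $p$ is marked, the robot
sweeps $X$. The route continues with $x\to r$.
\item[Rule 5.] Suppose that the next step is $g\to r$, that $b,p,x$ are
unmarked, and that $x$ is not known to be blocked. Suppose also that the five
other neighbors of $b$ and $p$ have been reached along $W$, that all cells
touching $b$ or $p$ except possibly $x$ are known to be free, and that
$(-2,1)$ and $(-2,-3)$ are known to be blocked. Then the robot steps to $b$.
If $x$ is blocked, it returns to $g$. Otherwise it walks on to $x$, $p$, $x$
and marks $b,p,x$, and the route continues with $x\to r$.
\end{description}

There is one \emph{proviso}. After Rule~2 has been applied to a step of $W$,
it may fit again at the inserted step $y\to t$. Then $q$, $e$ and $x$ are
inner, and $(2,-2)$ is blocked because $r$ is not inner. In this situation
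the robot first steps to $t$ and looks at $(1,-3)$. If this cell is blocked,
the second application is dropped. Otherwise $y$ is inner, and $(1,-3)$
follows $t$ on $W$. The robot returns to $y$, sweeps to $z$, and rejoins $W$
by the step $z\to(1,-3)$. This takes as many steps as Rule~2 prescribes, and
we treat it as an application of that rule.

Rule~2 never fits at any other inserted step, because the cell behind the
robot is then marked or not inner.

\subsection{The Analysis of \WS}

Let $R$ be the set of inner cells that are neither marked nor next on the
route. Initially $R=I$. Rule~1 removes a component of $R$ as soon as all its
neighbors are marked. Every application of a rule marks a new cell or finds a
new blocked cell. Hence \WS\ terminates and produces a tour.

An application that removes $n$ cells from $R$ and adds $2(n-k)$ steps has
\emph{gain} $k$. If $K$ is the total gain, the length of the tour is
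\begin{equation}\label{e:S}
S=B+2|I|-2K .
\end{equation}
We will show that each unit of gain pays for five edges of $I$, and that the
wall walk pays for the remaining edges.

\paragraph{Contours and Tokens.}
The set $R$ will always have the following property.
\begin{itemize}
\item[(I1)] The complement of $R$ is connected. If two cells of $R$ in one
row or column have distance at most $3$, the cells between them are in $R$.
\end{itemize}
We call the second part the \emph{gap property}. The set $I$ satisfies (I1).
Its complement is the union of the $3\times3$ blocks centered at blocked
cells, and a cell between two inner cells at distance at most $3$ touches
only free cells.

By (I1), each component of $R$ is bounded by a simple closed curve, its
\emph{contour}, and its bridges are exactly its cut edges. We traverse
contours clockwise. Each unit segment of a contour has an \emph{outer cell}.
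An endpoint of a segment is \emph{convex}, \emph{flat} or \emph{reflex} if
one, two or three of the four cells around it belong to the component. Two
segments have the same outer cell only if they meet in a reflex point; then
we call this cell reflex, too. The \emph{block beyond} a flat point consists
of its two outer cells and the next two cells further out. A \emph{link} is a
point where two components of $I$ touch diagonally.

Let $\gamma$ be the number of components of $I$ minus the number of links.
Let $\theta$ be the number of \emph{thin} squares of $P$, that is, squares
without an inner cell. Let $\rho$ be the number of \emph{repeating} steps of
$W$, that is, steps into a cell that $W$ has visited before. Put
$T:=\gamma+\theta+\rho$.

\begin{lemma}\label{l:budget}
If $m(I)\le 5K+T$, then $S\le\frac65N$.
\end{lemma}
\begin{proof}
Let $E_I$ be the total length of the contours of $I$, and let $Q$ be the
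number of squares of $P$. By Pick's theorem, a component with $n$ cells and
contour length $\ell$ meets $n+\ell/2+1$ squares. Hence
$Q=|I|+E_I/2+\gamma+\theta$. Euler's formula gives $B=2(C-1-Q)$, and
$C-|I|=B+1-\rho$. Together these yield $B=E_I+2T$. Therefore
$4|I|=2m(I)+E_I\le10K+B$, and \eqref{e:S} gives $5S\le6B+6|I|$.
\end{proof}

Accordingly, we begin with $T$ \emph{tokens} and receive $5k$ tokens for a
gain of $k$. We must pay one token for each edge that disappears from $R$. In
addition to (I1) we maintain three invariants.

\begin{itemize}
\item[(I2)] Each contour has a convex or flat \emph{start} $\pi$. Until it
reaches the last outer cell, the route meets the outer cells in clockwise
order from $\pi$ and never returns to an earlier one. It leaves a reflex
cell, right after marking it, in the direction of the second segment of that
cell. Every flat point other than $\pi$ is declared \emph{open} or
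\emph{closed}. At an open point, the second outer cell is marked by a step
from the first. If $\pi$ is flat, the first outer cell is not reflex.
\item[(I3)] On the line through the outer cells of a closed point, the next
two cells in either direction are not in $R$. Closed points on one straight
piece of a contour have distance at least $3$.
\item[(I4)] Each closed point holds a token. So does each leaf of $R$ that is
not a leaf of $I$, unless its component has only two cells. A start holds two
tokens, with two exceptions. A convex start may hold only one if it is
\emph{original} (it has been a convex start from the outset) or if the first
outer cell is not reflex. An original start at a link may hold none.
\end{itemize}

\begin{lemma}\label{l:init}
The invariants can be established initially. The tokens of the following
objects stay in reserve: thin squares that are not beyond a flat point of
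$I$, and repeating steps that do not join the outer cells of a flat start.
\end{lemma}
\begin{proof}
Join a contour to $W$ along the edges that cross its segments. Also join each
flat point to the step of $W$ between its outer cells, if there is one. These
arcs do not cross, so they have the same cyclic order on the contour and on
$W$, whichever visit of an outer cell is chosen. Let $\pi$ be the point
preceding the first outer cell that $W$ visits.

A reflex cell touches only one blocked cell, diagonally. So it is not $s$,
and $W$ passes it once, turning left. If $\pi$ were flat and the first outer
cell reflex, $W$ would enter this cell from the last outer cell, which is
impossible. Declare a flat point other than $\pi$ closed if the block beyond
it is free, and open otherwise. This gives (I2).

Let $\sigma$ be closed, with outer cells $r$ and $x$. Since $r$ is not inner,
$(2,-2)$ is blocked. Likewise $(-1,-2)$ is blocked. This gives (I3).

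A free block beyond a flat point is thin, by the gap property. It is beyond
no other flat point, since otherwise an outer cell would be inner. We put its
token on the flat point. If the block beyond a flat start is not free, $W$
steps from the last outer cell to the first, and we use the token of this
repeating step instead.

At a link, the two contours meet the same two outer cells in opposite orders,
so the link is the start of one of them. Hence at most $\gamma$ starts are
not links, and each of these gets one more token.
\end{proof}

\paragraph{Short Walks in a Known Set.}
A \emph{round trip} of $X$ is a closed walk through all cells of $X$ that
uses only cells of $X$ and their neighbors. If $b,g\in X$ and $x,r\notin X$,
we also require it to use the edge $bg$ or the edge $xr$. It has \emph{value}
$k$ if its length is $2(|X|-1-k)$.

A \emph{knob} of $X$ is a maximal horizontal or vertical run of cells,
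together with one of its two long sides along which $X$ has no cell. (A run
may consist of one cell.) Let $\kappa$ be the number of knobs. The extreme
rows and columns show that $\kappa\ge4$.

\begin{lemma}\label{l:stripes}
A connected set $X$ in which $M$ edges are not bridges has a round trip of
value at least $(M+\kappa-4)/4$.
\end{lemma}
\begin{proof}
The plane can be cut into horizontal or vertical stripes of width two in four
ways. Fix one, say a horizontal one, and call the components of $X$ within
the stripes \emph{pieces}. A piece with $w$ columns and $d$ vertical edges
has $w+d$ cells. If $d>0$, we go around its $2\times w$ rectangle in $2w$
steps. If $d=0$, the piece is a knob, and we traverse it twice in $2w-2$
steps.

Choose edges of $X$ that connect the pieces to a tree. If a chosen edge lies
in a square, we merge two walks at no cost by exchanging the horizontal edges
of this square for its vertical edges. No horizontal edge is needed for two
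exchanges. If the chosen edge is a bridge, we traverse it twice.

Over all four cuttings, each edge is counted once in some $d$, each knob is a
piece once, and each bridge is chosen at most once. So the four walks have
total length at most $8|X|-2M-2\kappa$, and the shortest has the claimed
value.

Finally, let $b,g\in X$ and $x,r\notin X$. If $b$ and $g$ lie in different
stripes, we choose $bg$ for the tree. If $b,g,x,r$ lie in one horizontal
stripe, the walk of the piece contains $xr$ or two copies of $bg$, and an
exchange removes at most one copy of $bg$. In the two other cases the walk
contains $bg$, and no exchange removes it.
\end{proof}

Given a round trip of $X$ of value $k$, replace $bg$ by the edges $rg$ and
$bx$, or delete $xr$. This yields a walk from $r$ to $x$ that is at most one
step longer. The gains of Rules 1--4 are therefore at least
\begin{equation}\label{e:gain}
k,\qquad k+|\{x,y\}\cap R|,\qquad k+1,\qquad k+|\{x\}\cap R| ,
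\end{equation}
respectively.

\paragraph{The Shape of a Swept Set.}
We root $X$ at $b$. A bridge $v\to c$ leads from the parent $v$ to the child
$c$, and the cells that it separates from the root form the \emph{branch}
$X_c$. The words left, right and straight refer to the direction from $v$ to
$c$; a \emph{lateral} neighbor is a left or right one. The \emph{point of the
bridge} is the right end of the common side of $v$ and $c$. The contour
reaches this point just after going around $X_c$.

\begin{lemma}\label{l:tidy}
Let $X$ be swept by one of the Rules 1--4; in the case of Rule~1 assume that
$x$ is not reflex. Then $X$ is \emph{tidy}, which means that every bridge
$v\to c$ satisfies the following.
\begin{itemize}
\item[(T1)] $c$ has no right neighbor in $X$.
\item[(T2)] If $v$ is not the root and has no lateral neighbor in $X$, the
point of the bridge is closed.
\item[(T3)] If $c$ has a left and a straight child that are both leaves, then
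one of them holds a token, or the point of the bridge to the straight child
is closed.
\end{itemize}
Moreover, if $b$ is a leaf with child $a$, the point of $b\to a$ is closed.
\end{lemma}
\begin{proof}
If $x\notin R$, then $X$ is a component and $x$ is its last outer cell. If
$x\in R$, the last outer cell of the component is unmarked, so it is not a
neighbor of $X$. In both cases the neighbors of $X$ other than $x$ were
marked in clockwise order, beginning after $x$. Hence every branch $X_c$ was
ready, with $v$ in the role of $x$, when the route came to the point of its
bridge.

If $c$ has a right neighbor, this point is reflex. By (I2), Rule~2 fitted
when the robot was about to leave the reflex cell. The proviso did not
interfere, since $v$ is inner. So $X_c$ would have been swept then, which
proves (T1).

In the situation of (T2) or of the last claim, the point is flat, and the
cell left of $v$ was marked before the route came to it. If the point were
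open, Rule~4 would have fitted at its step. Each of the Rules 2--4 marks the
cell on the robot's right, which was $c$. This is a contradiction.

Suppose that (T3) fails. Then both children are leaves of $I$, so their five
other neighbors lie on $W$. Two of these neighbors are reflex, and the robot
saw the blocked cells at which $W$ turns there. So Rule~5 fitted at the step
of the open point, with $c$ in the role of $x$, and the straight child would
be marked.
\end{proof}

To \emph{prune} a leaf means to delete it and to pay for its edge with a
token. A round trip of the smaller set extends to one of the same value by
stepping into the leaf and back. For pruning we use only tokens on leaves
other than the root and on points of bridges not incident to the root. A
branch $X_c$ is a \emph{stub} if it can be pruned to $c$. It is a \emph{hook}
if it can be pruned to $c$ and its left neighbor.

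\begin{lemma}\label{l:shape}
Let $v\to c$ be a bridge of a tidy set $X$, where $c$ lies in no square.
\begin{itemize}
\item[(i)] Let $c$ have no left neighbor. Then $X_c$ is a stub if $v$ is not
the root, or $v$ has a lateral neighbor, or the cell diagonally ahead and
left of $c$ is not in $X$.
\item[(ii)] Let $c$ have a left neighbor. Then $X_c$ is a hook, with one
exception, called a \emph{fork}: $v$ is the root and has no lateral neighbor,
there is a closed point two units before the point of $v\to c$, and $X_c$ can
be pruned to three cells.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $c$ is not a leaf, it has a straight child $c'$, and the point of
$c\to c'$ is closed by (T2). By (I3), $v$ has no right neighbor and the point
of $v\to c$ is not closed. Under the first two hypotheses $v$ thus has a left
neighbor, and by the gap property $c'$ has none. The third hypothesis says
this directly. Now $c'$ is a leaf, since otherwise (T2) would give two
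adjacent closed points. We prune it.

(ii) The left child has no left neighbor, as $c$ lies in no square. The same
holds for the straight child, if there is one. By (i), their branches are
stubs. Without a straight child we are done. Otherwise $c$ has a right
neighbor as seen along the bridge to its left child, so this child is a leaf
by the proof of (i). If the straight child is a leaf as well, (T3) lets us
prune it. If not, the point of the bridge leaving it is closed. By (I3), $v$
then has no right neighbor and the point of $v\to c$ is not closed. Since $v$
has no left neighbor either, it is the root by (T2).
\end{proof}

We say that $X$ has \emph{deficit at most} $D$ if, after pruning, it has a
round trip of some value $k$ and at most $5k+D$ edges. We call $\sigma$
\emph{clear} if $g\in X$, the cells $r$, $(2,-1)$, $(3,-1)$ are not in $X$,
and neither of the two points preceding $\sigma$ on the same straight piece
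of the contour is closed.

\begin{lemma}\label{l:def}
Let $X$ be tidy with root $b$, and let $x\notin X$. The deficit of $X$ is
\begin{itemize}
\item[(a)] at most $3$ if $b$ lies in a square or does not have two opposite
neighbors in $X$;
\item[(b)] at most $2$ if $l\in X$ and $g,p,(-2,-1)\notin X$;
\item[(c)] at most $2$ if $\sigma$ is clear and $l\notin X$, unless
$a,(-1,1)\in X$;
\item[(d)] at most $4$ if $l,g\in X$ and $p,(-2,-1)\notin X$, and at most $3$
if in addition $\sigma$ is clear.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that $b$ is a leaf whose child has just one child, a straight
one. Then (T2) provides a token with which we prune $b$, and its child
becomes the root. By (I3) this happens at most once. If there is a fork, the
root is a leaf, and pruning leaves three edges. Otherwise, by
Lemma~\ref{l:shape}, every branch whose first cell lies in no square is a
stub or a hook, and we prune all of these. If the root lies in no square and
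has two children, one of them has no left neighbor, so its branch is a stub.

If no square exists, at most three edges remain, and the doubled tree has
value~$0$. Otherwise call the components formed by the edges of the squares
\emph{blobs}. The pruned set consists of $n\ge1$ blobs, $n-1$ bridges between
blobs, and \emph{hairs} attached to blobs. A hair is a leaf, or two cells
whose two edges form a right angle. A hair with $i$ edges contains $i$ knobs.
So the number $h$ of hair edges is at most $\kappa$.

Put $\xi:=(M-4n)+(\kappa-4)$; both summands are nonnegative.
Lemma~\ref{l:stripes} gives a value of at least $n+\lceil\xi/4\rceil$, and
the number of edges is
\begin{equation}\label{e:edges}
M+n-1+h=5n+\xi+3-(\kappa-h).
\end{equation}
Hence the deficit is at most $3-(\kappa-h)-\lceil\xi/4\rceil\le3$. It is at
most $2$ unless every blob is a single square and every knob lies in a hair.

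(b) If $b$ lies in no square, the branches of $l$ and of $a$ (if present) are
stubs, and at most two edges remain. Otherwise we may assume that the square
containing $b$ and $l$ is a whole blob. If $(-2,0)\in X$, this cell has no
lateral neighbor, so its branch is a stub. Thus the horizontal run through
$b$ with its lower side is a knob that lies in no hair.

(c) If $g$ lies in a square, then $b$ lies in a square or is a leaf, and we
argue as in (b). The run through $b$ can leave the square of $g$ only in
$(2,0)$ or $(3,0)$. The branch there is a stub, so the run is a knob.

Now let $g$ lie in no square. If $a\in X$, the branches of $a$ and $g$ are
stubs. If $a\notin X$, the branch of $g$ is a leaf or a hook, because
$\sigma$ is clear. In both cases at most two edges remain.

(d) If $b$ lies in a square, use (a). Otherwise the branch of $l$ is a stub,
and $(-1,1)\notin X$ by (T1). Deleting this branch costs one edge, and (a) or
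(c) applies to the rest.
\end{proof}

We will use the following consequence twice.
\begin{itemize}
\item[$(*)$] Let $X$ be tidy and joined to the rest of $R$ by the bridge
$bx$, and let $g\in X$. Then the deficit is at most $3$, and at most $2$ if
$p\in R$.
\end{itemize}
Indeed, $x\in R$ and $r\notin R$, so $\sigma$ is clear by the gap property
and (I3). If $p\in R$, then $l\notin R$, hence $(-1,1)\notin R$, and (c)
applies. If $p\notin R$, then $(-2,-1)\notin R$, and (a) or (d) applies.

\paragraph{Paying for the Rules.}

\begin{lemma}\label{l:pay}
In every application of a rule we can pay for the edges that disappear from
$R$ and maintain (I1)--(I4).
\end{lemma}
\begin{proof}
A rule may mark a cell $x$ or $y$ that is not inner before $W$ reaches it. We
first check that this does not affect (I2). Suppose that $x$ is not inner. By
the gap property, neither are $y$ and $z$. In Rules 4 and~5, $p$ is marked.
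In Rule~2, $p$ and $q$ are not inner, as either would make $x$ inner. So the
cells marked early have no neighbor in the new set $R$.

Suppose that $x$ is inner but $y$ is not. The only possible neighbor of $y$
in the new set $R$ is $q$. If $q\in R$, then $(1,-3)$ is blocked, so $t$ has
no neighbor in $R$ and $W$ proceeds from $t$ to $y$. The order of the outer
cells is unchanged.

\medskip\noindent
\textbf{Case 1: one of the Rules 1--4 is applied, and $x\notin R$.}
A whole component disappears, so we only have to pay for its edges.

\emph{Rule 3.} If $l\in X$, then $\pi$ is flat, and $p,(-2,-1)\notin X$ by
(I2). So the deficit is at most $4$ by Lemma~\ref{l:def}(a) or~(d). The
additional unit of gain in \eqref{e:gain} pays for it.

\emph{Rule 1 in a reflex cell.} Choose the frame anew, so that the robot is
in $r$ and $b,g,x$ belong to the component. Root the component at $x$. The
proof of Lemma~\ref{l:tidy} applies to all bridges except $xb$.

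If $xb$ lies in a square, prune as in Lemma~\ref{l:def}(a) and then add $r$
to the set. This increases $M$ by at least $2$. It destroys no knob, since
$t,(2,-1)\notin R$. Lemma~\ref{l:stripes} now gives a closed walk through $r$
with gain at least $n+\lceil(\xi+2)/4\rceil$. By \eqref{e:edges}, this pays
for all edges.

If $xb$ is a bridge, we join round trips of its two sides to a closed walk
from $r$ via $x$ to $r$. Its gain is the sum of their values plus one. The
side of $b$ is covered by $(*)$. The side of $x$ has deficit at most $3$, and
deficit $0$ if it is a single cell. Counting $xb$, we lack at most one token
if $p\in R$, at most two if $p\notin R$ and $y\in R$, and none otherwise. The
start is the lower right corner of $x$. It is not a link, since $g,t\in I$
would imply $r\in I$. It is flat if $y\in R$. So it holds the missing tokens.

In the remaining situations $\pi$ is the lower left corner of $b$, and
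$\sigma$ is convex or flat. We have to pay the deficit of $X$.

\emph{$\sigma$ is convex.} If $\pi$ is flat, its two tokens suffice by
Lemma~\ref{l:def}(b). Otherwise $X=\{b\}$, or $b$ is a leaf and the point of
$b\to a$ is closed. If $a$ has no left neighbor, it is a leaf by (T2) and
(I3), and the token of the closed point pays for the only edge. If $a$ has a
left neighbor, $\pi$ is not a link by the gap property of $I$, so it holds a
token. Rotate the frame so that the closed point becomes $\sigma$. It is
clear by (I3), and the two tokens suffice by Lemma~\ref{l:def}(c).

\emph{$\sigma$ is flat.} We claim that $\sigma$ is clear and provides a
token. If it is closed, this follows from (I3) and (I4). Let it be open. Then
the rule is Rule~2, because Rule~3 would have preceded Rule~1. The step
$r\to t$ belongs to $W$: under the proviso, $\sigma$ is a new flat point of
the kind that Case~2 declares closed. As the block beyond $\sigma$ is not
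free, $y$ is blocked. As $W$ has the outer face on its left, $(2,-2)$ is
blocked, and so $\sigma$ is clear. Moreover, $W$ traverses $rt$ twice. We
take the reserve token of the second traversal. It is taken only once, since
$(1,-3)$ is not inner. This proves the claim.

If $\pi$ is flat, we have three tokens, and Lemma~\ref{l:def}(d) applies. Let
$\pi$ be convex. If it is original, then $q$ or $y$ is blocked. Otherwise $t$
would be blocked, since $x$ is not inner; then $\sigma$ would be open and
Rule~2 could not apply. In particular, $\pi$ is not an original start at a
link, and we have two tokens.

By Lemma~\ref{l:def}(c) these suffice unless the first outer cell $l$ is
reflex. In that case we need a third token, by Lemma~\ref{l:def}(a). By (I4)
we have it unless $\pi$ is original. If $\pi$ is original, $W$ entered $l$
from $p$. Since $q$ or $y$ is blocked, $W$ later makes the repeating step
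$x\to p$. This step determines $\pi$, and we take its reserve token.

\medskip\noindent
\textbf{Case 2: Rule 2, 4 or 5 is applied, and $x\in R$.}
We begin with (I1)--(I3). The removed cells are connected to a marked cell.
Any new gap contains $x,b,a$ (next to $y$), or $x,r,(2,-1)$ (next to $p$), or
$y,t,(2,-2)$ (next to $q$), or $y,x,b$ (next to $z$). So (I1) persists.

Since Rule~1 does not fit, the robot is not in the last outer cell of the
component. The new segments have the outer cells $x$ and $y$. These are
marked now, in clockwise order, and the new segments take the place of those
just passed. Deleting further segments or splitting the contour does not
disturb the cyclic order. So every resulting component has a start. The old
start remains a start unless it is a corner of a removed cell. The only
possible new reflex cell is $y$, and the route leaves it by $y\to t$, as
required.

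A new flat point is declared open if it lies along the inserted step $x\to r$
or $x\to y$, and closed otherwise. Of the outer cells of a new closed point,
one has just left $R$ and the other was outside $R$ before. The gap property
gives the first part of (I3). The second part follows from the first part for
the older closed points.

It remains to count tokens.

\emph{Rule 4.} We have $p,(-2,-1)\notin R$. If $l\in X$, the deficit is at
most $2$ by Lemma~\ref{l:def}(b). Otherwise $X=\{b\}$, or the closed point of
$b\to a$ lowers the bound of Lemma~\ref{l:def}(a) to $2$. The five additional
tokens pay for this deficit, for $bx$ and $xy$, and for $y$ if it becomes a
leaf.

A new closed point arises only if $y,q\in R$. Then $l,(-1,1)\notin R$, so $X$
has at most one edge, and its closed point pays for it. This leaves a token
for the new closed point.

Let $y\in R$. The start cannot be the lower right corner of $x$, since Rule~3
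does not fit. If it is the lower left corner, it was flat and keeps its two
tokens.

\emph{Rule 5.} The gain is $1$, and we pay for at most three edges and one
leaf. No closed point arises. If $y\in R$, the start is not affected, again
because Rule~3 does not fit.

\emph{Rule 2 with $y\notin R$.} If $p\notin R$, the component disappears, and
by $(*)$ we need four of the five additional tokens. If $p\in R$, we need two
for the deficit, two for $bx$ and $xp$, and one if $p$ becomes a leaf. No
closed point arises. If the start is a corner of $x$, it was flat and keeps
its two tokens.

\emph{Rule 2 with $y\in R$.} There are ten additional tokens. After paying
for the deficit and for $bx$ and $xy$, we have five left by $(*)$, and six if
$p\in R$. Let $j$ be the number of the cells $p,q,z$ that are in $R$. We must
pay for $j$ more edges.

If $j\le1$ or $z\notin R$, at most one component remains. It needs at most
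one token for a leaf, one for a closed point and two for its start. We can
afford these $j+4$ tokens. A new start is flat only if it is the lower left
corner of $y$. Then its first outer cell is not reflex, by the argument given
for (I3).

Now let $j\ge2$ and $z\in R$. No closed point arises, since $p,e\in R$
implies $q\in R$. At most two leaves need a token. No corner of $x$ or $y$
was convex, so a start that is affected has two tokens to pass on. If
$e\in R$, one component remains, and we are done.

If $e\notin R$, the cell $z$ is separated from $p$ and $q$. If the old start
lies on the contour of the part containing $z$, the first outer cell of the
other part is $e$ or $q$. By the gap property it is not reflex. Otherwise the
other part inherits the tokens of the old start, and the part containing $z$
has the first outer cell $y$, which is not reflex. In both cases the
additional start is convex and needs one token. We can afford the total
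of~$j+3$.

\medskip\noindent
\textbf{Case 3: Rule 5 is applied, and $x\notin R$.}
If $x$ is free, then $b$ and $p$ are isolated cells of $R$. The gain is $0$,
and there is nothing to pay.

If $x$ is blocked, the gain is $-1$, and we need five tokens from the
reserve. Consider the three squares with lower left cells $(-1,0)$, $(-2,-1)$
and $(-2,-2)$. They are thin. Across each of their sides lies a cell that
equals or touches one of the blocked cells $x$, $(-2,1)$, $(-2,-3)$. So none
of them is beyond a flat point. We take their tokens and those of the
repeating steps $b\to l$ and $p\to q$.

Each of these two steps has one of the three thin squares on its right,
unlike the steps used in Lemma~\ref{l:init} and in Case~1. From now on, every
cell of the three squares is marked or has a neighbor known to be blocked. So
none of these cells can act as $b$ or $p$ in Rule~5 again, and no token is
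taken twice.
\end{proof}

\paragraph{An Upper Bound on the Number of Steps.}

\begin{theorem}\label{t:main}
\WS\ explores every simple grid polygon in
$$S\le\tfrac65\,N$$
steps. In particular, $S\le\lfloor\frac65C\rfloor$ if there is no cut cell.
This bound is tight, even for offline strategies.
\end{theorem}
\begin{proof}
In the end $R$ is empty. By Lemmas~\ref{l:init} and~\ref{l:pay}, all edges of
$I$ have been paid for, so $m(I)\le5K+T$. Lemma~\ref{l:budget} gives the
bound. The other claims follow from Lemmas~\ref{l:opt} and~\ref{l:tight}.
\end{proof}

\paragraph{Competitive Factor.}
By Lemma~\ref{l:opt}, a shortest tour has at least $N$ steps. Hence we obtain
the following.

\begin{theorem}
In every simple grid polygon, the tour of \WS\ is at most $\frac65$ times as
long as a shortest tour.
\end{theorem}

\section{Summary}

A simple grid polygon without cut cells can be explored online in
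$\lfloor\frac65C\rfloor$ steps, and a map does not improve the constant. For
arbitrary simple polygons the same strategy is $\frac65$-competitive.
Together with the lower bound of Brock et al.~\cite{bblw}, this places the
optimal competitive factor between $\frac{13}{11}\approx1.182$ and
$\frac65=1.2$.

Its exact value remains open. By Lemma~\ref{l:tight}, no comparison with the
area or with $N$ alone can give a factor below $\frac65$. A better upper
bound would have to account for the additional steps that a shortest tour
itself is forced to make.

\end{document}
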